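\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proofbox}{\hfill{$\Box$}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Broken geodesics in dimension two and with partial data]
{Rigidity of broken geodesics in dimension two and with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} The broken scattering relation of a Riemannian manifold
with boundary lists the initial vector, the terminal vector and the length
of each path that joins two boundary points and consists of two geodesic
segments. Kurylev, Lassas and Uhlmann proved that it determines a compact
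manifold of dimension $n\geq 3$. For surfaces this was known for simple
metrics. We prove that it determines every complete manifold of dimension
$n\geq 2$, and that only the paths which start normally to the boundary are
needed. If the boundary is convex, one source point and an arbitrarily small
open set of receivers suffice. Without convexity, any open set of directions
determines the region that its geodesics reach before they refocus. An
example shows that the rest of the visible region need not be determined.
\smallskip

\noindent
{\bf AMS classification:} 53C22, 53C24, 35R30.
\smallskip

\noindent
{\bf Keywords:} Broken geodesics, rigidity, inverse problems, partial data,
single scattering.

\section{Introduction.}

\subsection{Main result}
In this paper $(M,g)$ is a smooth connected Riemannian manifold of
dimension $n\geq 2$ with non-empty smooth boundary. We assume that it is
{\it complete} as a metric space, which is automatic when $M$ is compact.
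The boundary and lens rigidity problems ask whether $(M,g)$ can be found from
the end points, directions and lengths of the geodesics that cross it
\cite{Mi}. Positive answers require geometric hypotheses, such as
simplicity \cite{PU} or a convex foliation \cite{SUV}. In a medium filled with
small scatterers one also observes signals that have changed direction
once, and one may hope that with this additional information no
hypothesis is needed.

Let $\Omega$ be the set of unit vectors at boundary points that point
strictly into $M$, and let $\Omega(\Gamma)$ be its part over
$\Gamma\subset\p M$. For $v\in\Omega$ let $\gamma_v$ be the geodesic with
$\dot\gamma_v(0)=v$, and let $\tau(v)\in(0,\infty]$ be the first positive time
at which it meets $\p M$. For $\Sigma,\U\subset\Omega$ we put
\begin{align*}
R(\Sigma,\U)=\{(v,w,t+s):\ &v\in\Sigma,\ w\in\U,\ \gamma_v(t)=\gamma_w(s),\\
&0<t<\tau(v),\ 0<s<\tau(w)\}.
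\end{align*}
An element of this set describes a broken geodesic that enters $M$ with
velocity $v$, turns at an interior point, and leaves with velocity $-w$. The
total length is recorded, but $t$ and $s$ are not. The set
$R=R(\Omega,\Omega)$ is the {\it broken scattering relation}.

As in \cite{dHILS,ILS}, two manifolds $M_1,M_2$ are compared by means of
an isometry $\varphi:\Gamma_1\to\Gamma_2$ between open subsets of their
boundaries. We identify $v_1\in\Omega(\Gamma_1)$ with
$v_2\in\Omega(\Gamma_2)$ when $d\varphi$ maps the tangential part of $v_1$
to that of $v_2$, and we write $\Gamma$ for both sets. Objects
belonging to $M_i$ carry the index $i$.

Kurylev, Lassas and Uhlmann \cite{KLU} introduced $R$ and proved that it
determines a compact manifold of dimension $n\geq3$. De Hoop, Ilmavirta,
Lassas and Saksala \cite{dHILS} extended this to reversible Finsler manifolds
with a convex foliation, again for $n\geq 3$, and Uhlmann and Zhai
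\cite{UZ} used a subset of $R$ to study non-trapping elastic media in three
dimensions. For $n=2$, Ilmavirta, Liu and Saksala \cite{ILS} proved
uniqueness for simple metrics. Larsson \cite{La} obtained a Lorentzian
analogue under additional conditions on the null geodesics. To our knowledge,
the case of a general surface has remained open. Our main result settles it.

\begin{theorem}\label{main}
Let $M_1,M_2$ be complete manifolds of dimension $n\geq2$, and let
$\varphi:\p M_1\to\p M_2$ be an isometry. If $R_1=R_2$, then $\varphi$
extends to an isometry $M_1\to M_2$. The same conclusion holds if only
$R_1(\Sigma,\Omega)=R_2(\Sigma,\Omega)$, where $\Sigma$ is the set of
interior unit normals.
\end{theorem}

Conjugate points, trapped geodesics and geodesics tangent to the boundary
are all allowed. The second assertion and the non-compact case go beyond
\cite{KLU} also when $n\geq3$.

The restriction $n\geq3$ enters \cite{KLU} through a dimension count, which
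shows that a family of geodesics that all meet a given one must focus at a
point. On a surface, meeting a given geodesic is an open condition, and the
count fails. We replace it by the first variation formula. This shows that
the data determine the metric near a generic turning point, up to a constant
shift $(t,s)\mapsto(t-\sigma,s+\sigma)$ of the two travel times. The rest of
the proof shows that $\sigma=0$.

\subsection{Partial data}
We call $\p M$ {\it convex} at a point if its second fundamental form with
respect to the interior normal is non-negative there. With this sign a
Euclidean ball is convex. In the next theorem, the directions at the source
points are identified by a linear isometry
$T_{z_1}\p M_1\to T_{z_2}\p M_2$.

\begin{theorem}\label{one source}
Let $M_1,M_2$ be complete manifolds of dimension $n\geq2$ with convex
boundaries. Let $z_i\in\p M_i$, let $\Sigma=\Omega(\{z_i\})$, and let
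$\varphi:\Gamma_1\to\Gamma_2$ be an isometry of non-empty open subsets of the
boundaries. If $R_1(\Sigma,\Omega(\Gamma))=R_2(\Sigma,\Omega(\Gamma))$, then
$\varphi$ extends to an isometry $M_1\to M_2$ that maps $z_1$ to $z_2$.
\end{theorem}

The source may be far from $\Gamma$. In particular, sources and receivers
may occupy arbitrary disjoint open subsets of the boundary. The set $\Gamma$
cannot be replaced by a second point, see Section \ref{examples}.

When the boundary is not convex, a part of $M$ may be hidden from $\Gamma$.
For an open set $\U\subset\Omega$ we define the {\it visible region}
\[
V(\U)=\{\gamma_w(s):\ w\in\U,\ 0<s<\tau(w)\}.
\]
We say that a geodesic segment {\it refocuses} if there are two parameter
values $s\neq s'$ such that $|J(s)|=|J(s')|$ for every Jacobi field $J$
normal to it. The two points are then conjugate with the maximal multiplicity
$n-1$. Let $V^\circ(\U)$ be the set of those points $\gamma_w(s)$ as above
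for which $\gamma_w|_{[0,s]}$ does not refocus.

\begin{theorem}\label{local}
Let $M_1,M_2$ be complete manifolds of dimension $n\geq2$, let
$\varphi:\Gamma_1\to\Gamma_2$ be an isometry of non-empty open subsets of the
boundaries, and let $\U\subset\Omega(\Gamma)$ be open. Assume that
$R_1(\U,\U)=R_2(\U,\U)$. Then $V_1^\circ(\U)$ and $V_2^\circ(\U)$ are
isometric.

If, in addition, $\U=\Omega(\Gamma)$ and $\p M_i$ is convex in a neighborhood
of $\p M_i\setminus\Gamma_i$ for $i=1,2$, then $\varphi$ extends to an
isometry $M_1\to M_2$.
\end{theorem}

It is natural to expect that the whole visible region is determined.
This is false in every dimension.

\begin{theorem}\label{counter}
For each $n\geq2$ there are compact $n$-manifolds $M_1,M_2$ and a common open
subset $\Gamma$ of their boundaries such that, for $\U=\Omega(\Gamma)$, we
have $R_1(\U,\U)=R_2(\U,\U)$, while $V_1(\U)$ and $V_2(\U)$ have different
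volumes.
\end{theorem}

We are not aware of earlier results for $R$ with sources and receivers on a
part of the boundary. For other data, Pavlechko and Saksala \cite{PS}
recover a compact manifold with strictly convex boundary from the distances
between interior points and $\Gamma$, and Meyerson \cite{Me} recovers a
manifold from the positions at which its geodesics intersect. In both cases
the individual times $t,s$ are given. Disjoint sources and receivers for
non-linear waves are studied in \cite{FLO}.

Several of our tools have predecessors. The first variation formula is used
below in the form in which it expresses that the light rays through a point
form a Legendrian submanifold \cite{Low}. The recovery of a quadratic form
from an open set of directions is standard for boundary distance functions
\cite{KKL}. Reconstruction along one geodesic from the wave fronts of point
scatterers appears in \cite{dHHILU}. Refocusing on the round sphere underlies
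an example for a different problem in \cite{CW}.

Theorem \ref{main} is proved in Section 2, and the other three theorems in
Section 3.

\section{Proof of Theorem \ref{main}}

\subsection{Auxiliary lemmata}
We use two standard facts. Closed bounded subsets of $M$ are compact, and
any two points are joined by a shortest path \cite[Section 2.5]{BBI}.
Shortest paths are $C^1$, and they are geodesics where they lie in
$M^{\rm int}$ \cite{AA}. By attaching an open collar we regard $M$ as a closed
subset of a Riemannian manifold $\tilde M$ without boundary, in which we
continue the geodesics. Distances are always measured in $M$.

For $b=(w,s)\in\Omega\times\R$ such that $\gamma_w(s)$ is defined, we write
\[
p(b)=\gamma_w(s),\qquad X(b)=\dot\gamma_w(s),\qquad b+\sigma=(w,s+\sigma).
\]
Since $\Omega$ is transversal to the geodesic flow, $X$ is a local
diffeomorphism into the unit sphere bundle $S\tilde M$, and $p$ is a
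submersion. For a submanifold $\Sigma\subset\Omega$ let
\[
W(\Sigma)=\{(v,t):\ v\in\Sigma,\ 0<t<\tau(v)\}.
\]
This set is open in $\Sigma\times\R$. The map $X$ is injective on
$W(\Omega)$, because $(w,s)$ is found by following the geodesic back to the
boundary.

A vector $\delta w\in T_w\Omega$ defines a Jacobi field $J$ along $\gamma_w$,
and $dp(\delta w,\delta s)=J(s)+\delta s\,\dot\gamma_w(s)$. The product
$\ip{J}{\dot\gamma_w}$ is constant. This gives the first variation formula
\begin{equation}\label{first var}
\ip{X}{dp(\delta w,\delta s)}=\alpha(\delta w,\delta s)
:=\delta s+\ip{w}{d\pi(\delta w)},
\end{equation}
where $\pi:\Omega\to\p M$ is the projection. The one-form $\alpha$ is
invariant under shifts in $s$ and depends only on the metric of $\p M$.
Let $J^\perp$ be the component of $J$ normal to $\gamma_w$, and define a
quadratic form $Q(w,s)$ on $T_w\Omega$ by
$Q(w,s)(\delta w)=|J^\perp(s)|^2$. Then
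\begin{equation}\label{pullback}
p^*g=\alpha^2+Q.
\end{equation}
For an open set $\U\subset\Omega$ let
\[
W^\circ(\U)=\{(w,s)\in W(\U):\ Q(w,\cdot)\hbox{ is injective on }[0,s]\}.
\]

\begin{lemma}\label{Q}
The form $Q(w,0)$ depends only on the metric of $\p M$, and
$\p_sQ(w,s)\neq0$ for all $s$. The set $W^\circ(\U)$ is open, and
$p(W^\circ(\U))=V^\circ(\U)$.
\end{lemma}

\noindent{\bf Proof.}
We have $Q(w,0)(\delta w)=|d\pi(\delta w)|^2-\ip{w}{d\pi(\delta w)}^2$, which
proves the first claim. If $J^\perp\equiv0$, then $J$ is a constant multiple
of $\dot\gamma_w$, and $J(0)\in T\p M$ forces $J=0$. By counting dimensions,
$\delta w\mapsto J^\perp$ is an isomorphism onto the space of normal Jacobi
fields. Hence $Q(w,\cdot)$ is injective on $[0,s]$ exactly when
$\gamma_w|_{[0,s]}$ does not refocus. Choosing $\delta w$ with
$J^\perp(s)=(J^\perp)'(s)\neq0$, we get $\p_sQ(w,s)(\delta w)>0$. Finally, an
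injective immersion of a compact interval remains injective after a
$C^1$-small perturbation and a small extension of the interval. Thus
$W^\circ(\U)$ is open.
\proofbox

The next lemma is a well-known property of convex boundaries, cf.\ \cite{Bi}.

\begin{lemma}\label{convex}
Let a shortest path start in $M^{\rm int}$ and meet $\p M$ for the first time
at $q$. If $\p M$ is convex near $q$, then the path arrives at $q$
transversally and ends there.
\end{lemma}

\noindent{\bf Proof.}
Let $r=\dist(\cdot,\p M)$. At the boundary points near $q$ we have
$\nabla^2r\leq0$, so $\nabla^2r\leq Crg$ near $q$. Let $c(t)$ be the path
traversed backwards from $q$, and let $h=r\circ c$. Then $h(0)=0$, and
$h>0$, $h''\leq Ch$ for small $t>0$. If $h'(0)=0$, Gronwall's inequality gives
$h=0$ for small $t$, a contradiction. So the path is transversal at $q$.
Being a $C^1$ path in $M$, it cannot continue past $q$.
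\proofbox

\begin{lemma}\label{cover}
Let $\Gamma\subset\p M$ be open and non-empty, and let $\p M$ be convex in a
neighborhood of $\p M\setminus\Gamma$. Then
$V^\circ(\Omega(\Gamma))=M^{\rm int}$. In particular,
$V^\circ(\Omega)=M^{\rm int}$ for every $M$.
\end{lemma}

\noindent{\bf Proof.}
Choose a closed subset $K$ of $\p M$ such that $K\subset\Gamma$ and $\p M$ is
convex outside $K$. Choose a smooth $f:\Gamma\to[0,\infty)$ that vanishes on
$K$ and tends to $\infty$ at each point of $\overline\Gamma\setminus\Gamma$.
Given $x\in M^{\rm int}$, the function $\dist(x,\cdot)+f$ attains its minimum
at some $z\in\Gamma$. Let $c:[0,l]\to M$ be a shortest path from $x$ to $z$,
and let $q$ be its first point on $\p M$.

We claim that $q=z$ and that $c$ is transversal there. For $q\notin K$ this
is Lemma \ref{convex}. If $q\in K$, then $f(q)=0$, and the minimality of $z$
gives $\dist(q,z)+f(z)\leq0$. Thus $q=z$, and $z$ is a minimum point of $f$.
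If $c$ were tangent to $\p M$ at $z$, then $c(l-\e)$ would be within
$O(\e^2)$ of a point $z_\e\in\Gamma$ with $f(z_\e)=O(\e^2)$. This would give
$\dist(x,z_\e)+f(z_\e)\leq l-\e+O(\e^2)<l$, which is impossible.

Hence $w=-\dot c(l)\in\Omega(\Gamma)$, $l<\tau(w)$ and $\gamma_w(l)=x$. It
remains to show that $\gamma_w|_{[0,l]}$ has no pair of conjugate points.
This segment minimizes the sum of the length and the value of $f$ at the
initial point, among paths from $\Gamma$ to $x$. By transversality, every
piecewise smooth normal field $Y$ with $Y(l)=0$ is the normal part of a
variation through such paths. The second variation formula gives
\[
I(Y,Y)+B(Y(0),Y(0))\geq0,
\]
where $I$ is the index form, and the symmetric form $B$ comes from the Hessian
of $f$ and the second fundamental form of $\p M$. Let a normal Jacobi field
$J$ vanish at $s_1<s_2$ in $[0,l]$. Let $Y=J$ on $[s_1,s_2]$ and $Y=0$
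elsewhere. The above non-negative form vanishes at $Y$, so $Y$ is in its
kernel. Pairing $Y$ with a field that equals $J'(s_1)$ at $s_1$ and vanishes
at $s_2$ and $l$, we obtain $J'(s_1)=0$. Hence $J=0$.
\proofbox

From now on $M_1$ and $M_2$ are two manifolds, and
$\U\subset\Omega(\Gamma)$ is an open set of directions common to them. By
(\ref{first var}), the form $\alpha$ on $\U\times\R$ is the same for both.

\begin{lemma}\label{glue}
Assume that $W_1^\circ(\U)=W_2^\circ(\U)=:W^\circ$, that $Q_1=Q_2$ on
$W^\circ$, and that
\begin{equation}\label{same fibres}
p_1(b)=p_1(b')\iff p_2(b)=p_2(b'),\qquad b,b'\in W^\circ.
\end{equation}
Then there is an isometry $F:V_1^\circ(\U)\to V_2^\circ(\U)$ with
$F\circ p_1=p_2$ on $W^\circ$. If $V_i^\circ(\U)=M_i^{\rm int}$ for $i=1,2$,
then $F$ extends to a smooth isometry $M_1\to M_2$ that equals $\varphi$ on
$\pi(\U)$.
\end{lemma}

\noindent{\bf Proof.}
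By (\ref{same fibres}), the equation $F\circ p_1=p_2$ defines a bijection. As
$p_1$ and $p_2$ are submersions, $F$ is a diffeomorphism, and
(\ref{pullback}) gives $F^*g_2=g_1$.

In the second case $F$ extends to a distance preserving bijection of the
metric completions $M_1$ and $M_2$, which maps boundary onto boundary. It
therefore maps short normal geodesics to normal geodesics, and so it has the
form $(z,r)\mapsto(F(z),r)$ in local boundary normal coordinates. Since $F$ is
smooth for $r>0$, it is smooth up to $r=0$. Letting $s\to0$ in
$F(p_1(w,s))=p_2(w,s)$ we get $F=\varphi$ on $\pi(\U)$.
\proofbox

\subsection{Pairs of intersecting geodesics}
We consider two kinds of sets $\Sigma$ of source directions.
\begin{itemize}
\item[(A)] $\Sigma=\U$.
\item[(B)] $\Sigma$ consists of the vectors of $\Omega$ normal to a set $S$,
where either $S=\p M_i$ for $i=1,2$, or $S=\{z_i\}$ for $i=1,2$.
\end{itemize}
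In case (B) we have $\dim\Sigma=n-1$ and $\alpha=dt$ on $\Sigma\times\R$. So
in both cases $\alpha$ is the same for the two manifolds. Also, in both cases
the restriction of $p_i$ to $W_i(\Sigma)$ is a submersion on an open dense
set. In case (B) this holds because the focal points of $S$ along each geodesic
are isolated.

The following theorem is the main technical step. It allows the geodesics in
$M_2$ to touch the boundary.

\begin{theorem}\label{match}
Assume that $R_1(\Sigma,\U)=R_2(\Sigma,\U)$. Let $a=(v,t)\in W_1(\Sigma)$ and
$b=(w,s)\in W_1(\U)$ satisfy $p_1(a)=p_1(b)$. Then there is
$\sigma\in[-s,t]$ such that $\gamma^2_v([0,t-\sigma])$ and
$\gamma_w^2([0,s+\sigma])$ lie in $M_2$, and
\begin{align}
&p_2(a-\sigma)=p_2(b+\sigma),\label{meet}\\
&\ip{X_2(a-\sigma)}{X_2(b+\sigma)}=\ip{X_1(a)}{X_1(b)},\label{angle}\\
&Q_2(b+\sigma)=Q_1(b),\qquad \p_sQ_2(b+\sigma)=\p_sQ_1(b).\label{jet}
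\end{align}
In case {\rm (A)} we also have $Q_2(a-\sigma)=Q_1(a)$.
\end{theorem}

\noindent{\bf Proof.} Let $m=\dim\Sigma$ and
\[
Z_i=\{(a,b)\in W_i(\Sigma)\times W_i(\U):\ p_i(a)=p_i(b)\}.
\]
Since $p_i$ is a submersion on $W_i(\U)$, the set $Z_i$ is a manifold of
dimension $m+n$, and the projection $Z_i\to W_i(\Sigma)$ is a submersion.
The map $b\mapsto X_i(b)$ identifies its fibre over $a$ with an open subset of
the unit sphere at $p_i(a)$.

\smallskip\noindent{\it Step 1.}
It is enough to prove the theorem for a dense set of pairs in $Z_1$. Indeed,
let $(a_k,b_k)\to(a,b)$, and let $\sigma_k$ be the corresponding numbers.
They are bounded, so we may assume that $\sigma_k\to\sigma$. By completeness,
the corresponding segments in $M_2$ stay in a fixed compact set. They
therefore converge to segments in $M_2$, and all the identities pass to the
limit.

\smallskip\noindent{\it Step 2.}
Next we choose $\sigma$ smoothly on some open subset of any given non-empty
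open set $O\subset Z_1$. Define $D_i:Z_i\to\Sigma\times\U\times\R$ by
$D_i(a,b)=(v,w,t+s)$. The hypothesis says that $D_1(Z_1)=D_2(Z_2)$. Let
\[
Z_i'=\{(a,b)\in Z_i:\ X_i(a)\neq-X_i(b)\}
\]
be the set of pairs that have a genuine corner. It is open, and it is dense
because $n\geq2$. A vector in the kernel of $dD_i$ satisfies
$\delta v=\delta w=0$, $\delta s=-\delta t$ and
$\delta t\,(X_i(a)+X_i(b))=0$. Hence $D_i$ is an immersion on $Z_i'$.

For a pair in $Z_2\setminus Z_2'$, the geodesic $\gamma_v^2$ leaves $M_2$
transversally at the time $t+s$ with velocity $-w$. Then $(w,t+s)$ is a smooth
function of $v$. So $D_2(Z_2\setminus Z_2')$ lies in an $m$-dimensional
submanifold $N$.

By shrinking $O$ we may assume that $O\subset Z_1'$, and that
$p_1|_{W_1(\Sigma)}$ is a submersion at $a$ for all $(a,b)\in O$. Cover $N$ by
countably many compact sets $N_j\subset N$. Cover $Z_2'$ by countably many
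compact sets $K_j$, each contained in an open set $O_j\subset Z_2'$ on which
$D_2$ is an embedding. The closed sets $D_1^{-1}(N_j)$ and
$D_1^{-1}(D_2(K_j))$ cover $O$. The former have no interior points in $O$, since
$D_1$ is an immersion there and $m<m+n$. By Baire's theorem, one of the latter
contains a non-empty open set $O'\subset O$. The map
$(D_2|_{O_j})^{-1}\circ D_1$ is smooth on $O'$ and preserves $v$, $w$ and
$t+s$. Thus there is a smooth function $\sigma$ on $O'$ with
\[
(a-\sigma,b+\sigma)\in Z_2',\qquad (a,b)\in O'.
\]
Let $y=p_2(a-\sigma)=p_2(b+\sigma)$. We fix $(a_0,b_0)\in O'$ and prove the
theorem for this pair.

\smallskip\noindent{\it Step 3.}
We show that near $(a_0,b_0)$ the functions $\sigma$ and $y$ depend only on
$a$. Consider a tangent vector $(0,\delta b)$ to $Z_1$. Then
$dp_1(\delta b)=0$, and (\ref{first var}) in $M_1$ gives $\alpha(\delta b)=0$.
Applying (\ref{first var}) in $M_2$ to $y=p_2(b+\sigma)$, we get
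\[
\ip{X_2(b+\sigma)}{\delta y}=\alpha(\delta b)+\delta\sigma=\delta\sigma.
\]
On the other hand, $y=p_2(a-\sigma)$ with $a$ fixed gives
$\delta y=-\delta\sigma\,X_2(a-\sigma)$. Therefore
\[
\big(1+\ip{X_2(a-\sigma)}{X_2(b+\sigma)}\big)\,\delta\sigma=0.
\]
The first factor is positive on $Z_2'$. Hence $\delta\sigma=0$ and
$\delta y=0$.

\smallskip\noindent{\it Step 4.}
Let $x\mapsto a(x)$ be a smooth local section of $p_1|_{W_1(\Sigma)}$ through
$a_0$. Write $\sigma(x)$ and $F(x)$ for the values of $\sigma$ and $y$ at
$a(x)$. By Step 3,
\begin{equation}\label{local map}
F(p_1(b))=p_2\big(b+\sigma(p_1(b))\big)
\end{equation}
for all $b$ near $b_0$. Differentiating in $s$ and writing $\eta=X_1(b)$, we
obtain
\begin{equation}\label{dF}
dF(\eta)=(1+d\sigma(\eta))\,X_2(b+\sigma).
\end{equation}
Thus, for each $x$ near $p_1(b_0)$, the identity
\[
|dF(\eta)|^2=1+2\,d\sigma(\eta)+d\sigma(\eta)^2
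\]
holds on a non-empty open subset of the unit sphere at $x$. Both sides are
real analytic and the sphere is connected, so it holds on the whole sphere.
The only odd term in $\eta$ is $2\,d\sigma(\eta)$. Hence $d\sigma=0$, so that
$\sigma$ is locally constant and $F$ is a local isometry.

Now (\ref{local map}) and (\ref{pullback}) give $Q_2(b+\sigma)=Q_1(b)$ for
all $b$ near $b_0$, which proves (\ref{jet}). Next, we have
$F(x)=p_2(a(x)-\sigma)$ and $x=p_1(a(x))$. By (\ref{first var}) in the two
manifolds,
\[
\ip{X_2(a-\sigma)}{dF(\eta)}=\alpha(da(\eta))=\ip{X_1(a)}{\eta}.
\]
Together with (\ref{dF}) this proves (\ref{angle}). In case (A) the roles of
$a$ and $b$ can be interchanged in Steps 3 and 4. This gives
$Q_2(a_0-\sigma)=Q_1(a_0)$ with the same number $\sigma=\sigma(a_0,b_0)$.
\proofbox

\subsection{Reconstruction of the metric along a geodesic}\label{along}
In this subsection and the next we are in case (B), and
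$R_1(\Sigma,\U)=R_2(\Sigma,\U)$. Let $\rho_i=\dist_i(\cdot,S)$. We assume for
$i=1,2$ that
\begin{equation}\label{reach}
\hbox{every $x\in M_i^{\rm int}$ equals $p_i(v,\rho_i(x))$ with
$(v,\rho_i(x))\in W_i(\Sigma)$.}
\end{equation}
This always holds for $S=\p M_i$, since a shortest path to the boundary is a
normal geodesic.

We call $w\in\U$ {\it good} if, for $i=1,2$, either $\tau_i(w)=\infty$ or the
vector $-\dot\gamma^i_w(\tau_i(w))$ is neither tangent to $\p M_i$ nor an
element of $\Sigma$. The excluded vectors form two manifolds of dimension at
most $2n-3$. Their orbits under the geodesic flow fill a null set in the
$(2n-1)$-dimensional manifold $S\tilde M_i$. As $X_i$ is a local
diffeomorphism, almost every $w\in\U$ is good.

For a good $w$ let $I_i=[0,\tau_i(w)]\cap\R$. Note that
$\gamma_w^i([0,s])\subset M_i$ if and only if $s\in I_i$. Define
\[
u_i(s)=s+\rho_i(\gamma^i_w(s)),\qquad s\in I_i.
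\]
This is the earliest time at which a signal sent from $S$ and scattered at
$\gamma^i_w(s)$ can be received along $\gamma_w^i$.

\begin{lemma}\label{monotone}
Let $w$ be good. Then $u_1$ and $u_2$ are strictly increasing. For every
$s\in I_1$ there is $s'\in I_2$ such that
\begin{equation}\label{compare}
\begin{gathered}
Q_2(w,s')=Q_1(w,s),\qquad \p_sQ_2(w,s')=\p_sQ_1(w,s),\\
u_2(s')\leq u_1(s).
\end{gathered}
\end{equation}
The same holds with the two manifolds interchanged.
\end{lemma}

\noindent{\bf Proof.}
As $\rho_i$ is $1$-Lipschitz, $u_i$ is non-decreasing. Suppose that
$u_i(s_1)=u_i(s_2)$ with $0<s_1<s_2<\tau_i(w)$. By (\ref{reach}), some
$\gamma^i_v$ with $v\in\Sigma$ is a shortest path from $S$ to
$\gamma_w^i(s_2)$. Continuing it backwards along $\gamma_w^i$, we reach
$\gamma_w^i(s_1)$ by a path of length $\rho_i(\gamma^i_w(s_1))$. This is a
shortest path, so it has no corner. Then $-\dot\gamma_w^i(\tau_i(w))=v$,
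contrary to the choice of $w$.

Let $0<s<\tau_1(w)$ and $b=(w,s)$. By (\ref{reach}) there is
$a=(v,t)\in W_1(\Sigma)$ with $p_1(a)=p_1(b)$ and $t=\rho_1(p_1(b))$. Take
$\sigma$ from Theorem \ref{match} and put $s'=s+\sigma$. Then $s'\in I_2$,
and (\ref{meet}) gives $\rho_2(\gamma_w^2(s'))\leq t-\sigma$. Thus
$u_2(s')\leq s+t=u_1(s)$, and (\ref{compare}) follows from (\ref{jet}). The
end points of $I_1$ are obtained by passing to a limit, which is possible as
$s'\leq u_2(s')\leq u_1(s)$.
\proofbox

\begin{lemma}\label{continuation}
Let $w$ be good and $(w,s_0)\in W_1^\circ(\U)$. Then $s_0\in I_2$, and we have
$Q_1(w,\cdot)=Q_2(w,\cdot)$ and $u_1=u_2$ on $[0,s_0]$.
\end{lemma}

\noindent{\bf Proof.}
We omit $w$ from the notation. Let $A$ be the set of those
$c\in[0,s_0]\cap I_2$ for which $Q_1=Q_2$ on $[0,c]$. It is a closed interval,
and $0\in A$ by Lemma \ref{Q}.

Let $c\in A$. Since $Q_2=Q_1$ is injective on $[0,c]$,
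\begin{equation}\label{not earlier}
s'\in I_2,\quad Q_2(s')=Q_1(c)\quad\Longrightarrow\quad s'\geq c.
\end{equation}
Lemma \ref{monotone} with $s=c$ now gives $u_2(c)\leq u_2(s')\leq u_1(c)$.
The opposite inequality follows in the same way. Hence $u_1=u_2$ on $A$.

Suppose that $c=\max A<s_0$. For $s\in(c,s_0)$ choose a number $h(s)=s'$
satisfying (\ref{compare}). These numbers are bounded. Any limit point $s'$
of $h(s)$ as $s\downarrow c$ satisfies $Q_2(s')=Q_1(c)$ and
$u_2(s')\leq u_1(c)=u_2(c)$. The first relation gives $s'\geq c$ by
(\ref{not earlier}). The second gives $s'\leq c$, as $u_2$ is strictly
increasing. Thus $h(s)\to c$ as $s\downarrow c$.

By Lemma \ref{Q}, $Q_2$ embeds a neighborhood of $c$ in $\R$ into the space of
quadratic forms. Therefore $h=Q_2^{-1}\circ Q_1$ is smooth on some interval
$(c,c+\e)$. Differentiating $Q_1(s)=Q_2(h(s))$ and using (\ref{compare}), we
find
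\[
\p_sQ_2(h(s))=\p_sQ_1(s)=h'(s)\,\p_sQ_2(h(s)).
\]
So $h'=1$, and hence $h(s)=s$. It follows that $(c,c+\e)\subset A$, a
contradiction.
\proofbox

\begin{lemma}\label{all rays}
We have $W_1^\circ(\U)=W_2^\circ(\U)$. On this set $Q_1=Q_2$ and
$\rho_1\circ p_1=\rho_2\circ p_2$.
\end{lemma}

\noindent{\bf Proof.}
Let $(w,s)\in W_1^\circ(\U)$. As this set is open, there are $\e>0$ and a
neighborhood $\U'$ of $w$ with $\U'\times\{s+\e\}\subset W_1^\circ(\U)$. By
Lemma \ref{continuation}, $\gamma^2_{w'}([0,s+\e])\subset M_2$ for all good
$w'\in\U'$. Suppose that $\tau_2(w)\leq s$. Since $p_2$ is a submersion near
$(w,\tau_2(w))$, it maps a non-empty open subset of $\U'\times(0,s+\e)$ into
$\tilde M_2\setminus M_2$. This is impossible, because good vectors are dense.

Thus $\tau_2(w)>s$. By continuity, the identities of Lemma
\ref{continuation} hold for $w$ on $[0,s]$. In particular
$(w,s)\in W_2^\circ(\U)$. The reverse inclusion follows by symmetry.
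\proofbox

\subsection{Construction of the isometry}

\begin{theorem}\label{general}
In case {\rm (B)}, assume {\rm (\ref{reach})} and
$R_1(\Sigma,\U)=R_2(\Sigma,\U)$. Then the hypotheses of Lemma \ref{glue} hold,
and the resulting isometry satisfies $\rho_2\circ F=\rho_1$.
\end{theorem}

\noindent{\bf Proof.}
In view of Lemma \ref{all rays}, only (\ref{same fibres}) remains to be
proved. Let $x\in M_1^{\rm int}$, and fix $a=(v,t)\in W_1(\Sigma)$ with
$p_1(a)=x$ and $t=\rho_1(x)$. Let $b=(w,s)\in W^\circ$, where $w$ is good and
$p_1(b)=x$. Take $\sigma$ from Theorem \ref{match}. Then
\[
Q_2(w,s+\sigma)=Q_1(w,s)=Q_2(w,s),
\]
and so $\sigma\geq0$ by the definition of $W^\circ$. As in the proof of Lemma
\ref{monotone}, $u_2(s+\sigma)\leq u_1(s)=u_2(s)$, and so $\sigma\leq0$. Thus
(\ref{meet}) reads $p_2(b)=p_2(a)$, and the right side does not depend on $b$.

We have shown that $p_2(b)=p_2(b')$ at those points of the manifold
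\[
\{(b,b')\in W^\circ\times W^\circ:\ p_1(b)=p_1(b')\}
\]
where both initial vectors are good. These points have full measure, since
both projections of this manifold to $W^\circ$ are submersions. By continuity
$p_2(b)=p_2(b')$ everywhere on it. The converse implication follows by
symmetry.
\proofbox

\noindent{\bf Proof of Theorem \ref{main}.}
The second assertion implies the first. To prove it, apply Theorem
\ref{general} with $S=\p M_i$ and $\U=\Omega$. By Lemma \ref{cover} we have
$V_i^\circ(\Omega)=M_i^{\rm int}$, so Lemma \ref{glue} gives the required
isometry.
\proofbox

\section{Proofs for partial data.}

\subsection{One source point}

\noindent{\bf Proof of Theorem \ref{one source}.}
Take $S=\{z_i\}$ and $\U=\Omega(\Gamma)$. By Lemma \ref{convex}, a shortest
path from an interior point to $z_i$ is a geodesic that meets the boundary
only at $z_i$, and does so transversally. Thus (\ref{reach}) holds. By Lemma
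\ref{cover}, $V_i^\circ(\U)=M_i^{\rm int}$. Theorem \ref{general} and Lemma
\ref{glue} give an isometry $F:M_1\to M_2$ that extends $\varphi$. Since
$\rho_2\circ F=\rho_1$, we have $F(z_1)=z_2$.
\proofbox

\subsection{An open set of directions}

\noindent{\bf Proof of Theorem \ref{local}.}
We have
\[
2\tau_i(w)=\sup\{T:\ (w,w,T)\in R_i(\U,\U)\},
\]
so $W_1(\U)=W_2(\U)$. Apply Theorem \ref{match} in case (A) with
$a=b=(w,s)$. By (\ref{meet}) and (\ref{angle}),
$\dot\gamma^2_w(s-\sigma)=\dot\gamma^2_w(s+\sigma)$. Suppose that
$\sigma\neq0$. Then $\dot\gamma_w^2(2|\sigma|)=w$, so $\gamma_w^2$ is outside
$M_2$ just before the time $2|\sigma|$. But $2|\sigma|\leq s+|\sigma|$ and
$\gamma_w^2([0,s+|\sigma|])\subset M_2$. Hence $\sigma=0$, and (\ref{jet})
shows that $Q_1=Q_2$ on all of $W_1(\U)$. In particular
$W_1^\circ(\U)=W_2^\circ(\U)=:W^\circ$.

Now let $a,b\in W^\circ$ satisfy $p_1(a)=p_1(b)$. Theorem \ref{match} gives
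$\sigma$ with
\[
Q_2(b+\sigma)=Q_2(b),\qquad Q_2(a-\sigma)=Q_2(a).
\]
By the definition of $W^\circ$, the first equation implies $\sigma\geq0$ and
the second $\sigma\leq0$. Thus $p_2(a)=p_2(b)$ by (\ref{meet}), and by symmetry
(\ref{same fibres}) holds. The first assertion now follows from Lemma
\ref{glue}, and the second from Lemmata \ref{cover} and \ref{glue}.
\proofbox

\subsection{Examples of non-uniqueness}\label{examples}
We first note that in Theorems \ref{main} and \ref{one source} the receivers
cannot be restricted in the same way as the sources. Consider the metrics
$dr^2+h(r)^2d\omega^2$, where $d\omega^2$ is the round metric of $S^{n-1}$.
On the ball $r\leq1$ with $h(1)$ fixed, the normal geodesics are the
diameters, and their broken scattering relation does not depend on $h$. Next,
let $0\leq r\leq\pi$, let $h(r)=\sin r$ near $0$ and $\pi$, and let $\omega$
range over a closed hemisphere. The resulting manifold has totally geodesic
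boundary, which contains the two poles. Geodesics from opposite poles meet
only if they follow the same meridian, and then the total length is $\pi$.
Again the data do not depend on $h$.

\medskip

\noindent{\bf Proof of Theorem \ref{counter}.}
We take two long tubes in which geodesics are periodic, and let them cross
once in $M_1$ and twice in $M_2$.

\smallskip\noindent{\it Step 1.}
Write the points of the unit sphere $S^n$ as $(x_0,x_1,x_2,y)$ with
$y\in\R^{n-2}$. For a small $\e>0$ let
\[
T_A=\{x_2^2+|y|^2\leq\e^2\},\qquad T_B=\{x_1^2+|y|^2\leq4\e^2\}.
\]
These are tubes around two great circles through $e=(1,0,0,0)$. Their
boundaries meet transversally, since $x_1\neq0$ on the intersection. Let $O$ be
the component of $T_A\cap T_B$ that contains $e$.

The longitude $\theta=\arg(x_0+ix_1)$ lifts to a real function on the
infinite cyclic cover of $T_A$. Let $A$ be the part $0\leq\theta\leq6\pi$ of
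this cover, with the edges at its two ends rounded off. Let $\Gamma_A$ be a
small open disc around the axis in the face $\theta=0$. Let
$O_A^1,O_A^2\subset A$ be the lifts of $O$ near $\theta=2\pi$ and
$\theta=4\pi$. Define $B$, $\Gamma_B$, $O_B^1$ and $O_B^2$ in the same way from
$T_B$ and the longitude $\arg(x_0+ix_2)$.

By a {\it ray} of $A$ we mean a geodesic $\gamma_v|_{(0,\tau(v))}$ in $A$ with
$v\in\Omega(\Gamma_A)$. Its projection to $S^n$ follows a great circle, and
$\theta$ increases along it, by exactly $\pi$ in time $\pi$. If a ray reaches
$\theta=\pi$, then half of its great circle lies in the interior of $T_A$. By
antipodal symmetry the whole circle does. Such a ray continues to the far end
of $A$ without touching the boundary. Its arcs in $O_A^1$ and $O_A^2$ have the
same projection to $S^n$, and they are traversed with a delay of exactly
$2\pi$. The other rays do not come near $O_A^1$ or $O_A^2$. The same statements
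hold for $B$.

\smallskip\noindent{\it Step 2.}
To form $M_1$, glue $A$ to $B$ by identifying $O_A^1$ with $O_B^2$ through the
projections to $O$. To form $M_2$, identify in addition $O_A^2$ with $O_B^1$.
Near each crossing the glued space is isometric to a neighborhood of $O$ in
$T_A\cup T_B$. We round off the edges there by adding a small part of $S^n$.
This gives compact connected manifolds with smooth boundary. Let
$\Gamma=\Gamma_A\cup\Gamma_B$ and $\U=\Omega(\Gamma)$.

By Step 1, no ray meets the boundary of its own tube near a crossing. So the
geodesics of $M_i$ issuing from $\U$ are exactly the rays of $A$ and $B$. Two
rays of the same tube meet at the same times in $M_1$ as in $M_2$. A ray of
$A$ and a ray of $B$ meet in $O_A^1=O_B^2$ at the times $(t,s)$ if and only if
they meet in $O_A^2=O_B^1\subset M_2$ at the times $(t+2\pi,s-2\pi)$. The second
crossing therefore produces no new total length, and
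$R_1(\U,\U)=R_2(\U,\U)$.

Finally, let $V_A\subset A$ and $V_B\subset B$ be the unions of the rays.
At each crossing, these open sets overlap in a copy of one and the same open
set $O'\subset O$. It contains $e$, since the two axes are rays. Hence
\[
\vol V_i(\U)=\vol V_A+\vol V_B-i\,\vol O',\qquad i=1,2,
\]
and the two volumes differ.
\proofbox

\end{document}
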